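\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage[a4paper, margin = 2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short construction of a conditional basis of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schauder basis, Riesz basis, exponentials, generating function}

\begin{document}

\begin{abstract}
We give a short proof of Semenov's theorem that $L^2(-\pi,\pi)$ has a Schauder basis of exponentials with real frequencies which is not a Riesz basis. Our frequencies $\lambda_n$ are given by one formula and satisfy $|\lambda_n-n|\leq 1/4+\eps$.
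\end{abstract}

\maketitle

\section{Introduction}
A sequence $\{x_n\}_{n\in\N}$ in a Hilbert space $H$ is called a Schauder basis if each $f\in H$ is the sum of exactly one norm convergent series $\sum_n c_nx_n$. It is called a Riesz basis if $x_n=Tu_n$, where $\{u_n\}$ is an orthonormal basis and $T$ is an isomorphism of $H$. In the latter case
\begin{equation}\label{eq:frame}
\|f\|^2\leq \|T^{-1}\|^2\,\|T^*f\|^2=\|T^{-1}\|^2\sum_n|\langle f,x_n\rangle|^2\quad\text{for every } f\in H.
\end{equation}
Babenko's systems $\{|t|^\beta e^{int}\}_{n\in\Z}$ with $0<|\beta|<1/2$ show that a Schauder basis of $L^2(-\pi,\pi)$ consisting of vectors of equal norm need not be a Riesz basis (see~\cite{Babenko}).

For a long time it was unknown whether this can happen for pure exponentials $e^{i\lambda_nt}$ with real $\lambda_n$ (see~\cite[p.~165]{Young}), although Riesz bases of this form are well understood. Kadec proved that $\sup_{n\in\Z}|\lambda_n-n|<1/4$ is sufficient for the Riesz basis property (see~\cite{Kadec}). Pavlov characterized this property by a Muckenhoupt condition on the generating function, an entire function with zeros $\lambda_n$ (see~\cite{Pavlov} and also \cite{HNP,LS}).

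The question was recently settled by Semenov (see~\cite{Semenov}). He builds a sequence of finite perturbations of $\Z$ with bounded basis constants and degenerating Gram matrices, and then glues their distant translates into one system. Each perturbation is obtained by smoothing, truncating and discretizing a density, and is controlled through estimates of Poisson integrals.

In this article we give a short proof of his theorem. We keep two ideas from~\cite{Semenov}. The first is that the generating function should behave like the $\alpha$-th power of the distance to a Cantor set of integers of dimension $d$, where $d+2\alpha>1$. The second is to bound partial sums by a contour integral, a method that was used for nonharmonic Fourier series already in~\cite{Levinson}. The new point is to read the displacements $\lambda_n-n$ off the argument of one explicit holomorphic function with values in a sector. This gives the whole sequence at once, so the finite blocks, the gluing and the Poisson estimates are not needed. It also gives more: the basis has its natural order, and the displacements exceed Kadec's bound by as little as we wish.

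\section{Main result}
We work in $L^2(-\pi,\pi)$ with the inner product $\langle f,g\rangle=\int_{-\pi}^{\pi}f\overline g\,dt$ and the norm $\|\cdot\|_2$.

\begin{mainth}\label{th:main}
For every $\eps>0$ there are real numbers $\lambda_n$, $n\in\Z$, with $|\lambda_n-n|\leq 1/4+\eps$ such that the functions $e^{i\lambda_nt}$, listed in the order $n=0,1,-1,2,-2,\ldots$, form a Schauder basis of $L^2(-\pi,\pi)$ and do not form a Riesz basis.
\end{mainth}

By Kadec's theorem, $1/4$ cannot be replaced by a smaller number. The plan of the proof is the following.
\begin{enumerate}
\item If the generating function has size $e^{\pi|\Im z|}(1+\dist(z,A))^\alpha$ away from the integers, where $A\subset\R$ is any nonempty set and $0<\alpha<1/2$, then the exponentials form a Schauder basis.
\item For a Cantor set $A$, a sum of fractional powers gives a holomorphic function $h$ with positive real part and $|h(z)|\asymp(1+\dist(z,A))^{-\alpha}$ in the upper half-plane.
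\item Moving each integer by a local average of $-\frac1\pi\arg h$ turns $\sin\pi z$ into a function of size $|\sin \pi z|/|h(z)|$, as required in the first step.
\item A sum of biorthogonal vectors over a piece of $A$ violates \eqref{eq:frame}.
\end{enumerate}
The first step is carried out in Section~\ref{sect:crit}. The frequencies are defined in Section~\ref{sect:example}, and Section~\ref{sect:proof} contains the other three steps.

\subsection{Notation}
Put $e_\lambda(t)=e^{i\lambda t}$ and $\widehat f(z)=\int_{-\pi}^{\pi}f(t)e^{-izt}\,dt$, so that $\widehat f(\lambda)=\langle f,e_\lambda\rangle$ for real $\lambda$. By the Paley--Wiener theorem, every entire function which is $O(e^{\pi|z|})$ and is square integrable on $\R$ equals $\widehat f$ for some $f\in L^2(-\pi,\pi)$. Let
$$\Omega=\{z\in\CC\mid\dist(z,\Z)\geq1/2\}.$$
This set contains the circles $|z-n|=1/2$ and the lines $\Re z=n+1/2$ for all $n\in\Z$. We write $X\lesssim Y$ if $X\leq CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Here $C$ may depend on the fixed system of exponentials and the data defining it, but on nothing else.

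\section{The Criterion}\label{sect:crit}
Fix a nonempty set $A\subset\R$ and $0<\alpha<1/2$. The function
$$\rho(z)=1+\dist(z,A)$$
is $1$-Lipschitz and satisfies $\rho(z)\geq1+|\Im z|$. In particular, $\rho(z)\asymp\rho(w)$ for $|z-w|\leq1$.

Throughout this section $\{\lambda_n\}_{n\in\Z}$ is a real sequence with $|\lambda_n-n|<1/2$, and $G$ is an entire function with simple zeros at the points $\lambda_n$ and no other zeros. We assume that
\begin{equation}\label{eq:G}
|G(z)|\asymp e^{\pi|\Im z|}\rho(z)^\alpha\quad\text{for } z\in\Omega.
\end{equation}
The maximum principle in the discs $|z-n|\leq1/2$ then gives
\begin{equation}\label{eq:upper}
|G(z)|\lesssim e^{\pi|\Im z|}\rho(z)^\alpha\quad\text{for all } z\in\CC.
\end{equation}
Since $|\widehat f(z)|\lesssim e^{\pi|\Im z|}\|f\|_2$, we also have
\begin{equation}\label{eq:quot}
|\widehat f(z)/G(z)|\lesssim\rho(z)^{-\alpha}\|f\|_2\quad\text{for } z\in\Omega \text{ and } f\in L^2(-\pi,\pi).
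\end{equation}

\subsection{One vertical line}
For $c\in\Z+1/2$ and $f\in L^2(-\pi,\pi)$ define
$$V_cf(x)=\frac{G(x)}{2\pi}\int_\R\frac{\widehat f(c+iy)}{G(c+iy)}\,\frac{dy}{x-c-iy}\quad\text{for } x\in\R\setminus\{c\}.$$
The integral converges absolutely by \eqref{eq:quot}. We estimate it by the classical dilation argument for homogeneous kernels (cf.~\cite[Chapter~IX]{HLP}).

\begin{lemma}\label{lem:line}
We have $\|V_cf\|_{L^2(\R)}\lesssim\|f\|_2$ uniformly in $c$.
\end{lemma}
\begin{proof}
Put $\varphi(y)=e^{-\pi|y|}|\widehat f(c+iy)|$. Extend $f$ by zero and let $f_\pm(\tau)=|f(\pm(\pi-\tau))|$. For $y>0$ we have
$$\varphi(\pm y)\leq\int_0^\infty f_\pm(\tau)e^{-y\tau}\,d\tau=\int_0^\infty\frac{f_\pm(v/y)}{y}\,e^{-v}\,dv.$$
The function $y\mapsto f_\pm(v/y)/y$ has norm $v^{-1/2}\|f\|_2$ in $L^2(0,\infty)$. Hence, Minkowski's integral inequality gives $\|\varphi\|_{L^2(\R)}\lesssim\|f\|_2$.

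For real $u,y\ne0$ the properties of $\rho$ imply
$$\frac{\rho(c+u)}{\rho(c+iy)}\leq1+\frac{|u-iy|}{|y|}\leq\frac{2|u-iy|}{|y|}.$$
Apply \eqref{eq:upper} to $G(c+u)$ and \eqref{eq:G} to $G(c+iy)$, and then substitute $y=uv$:
$$|V_cf(c+u)|\lesssim\int_\R\frac{\varphi(y)\,dy}{|y|^\alpha|u-iy|^{1-\alpha}}=\int_\R\frac{\varphi(uv)\,dv}{|v|^\alpha|1-iv|^{1-\alpha}}.$$
The function $u\mapsto\varphi(uv)$ has norm $|v|^{-1/2}\|\varphi\|_{L^2(\R)}$. Using Minkowski's inequality again, we obtain
$$\|V_cf\|_{L^2(\R)}\lesssim\|f\|_2\int_\R\frac{dv}{|v|^{\alpha+1/2}|1-iv|^{1-\alpha}}.$$
The last integrand is $O(|v|^{-3/2})$ at infinity, and it is integrable near zero because $\alpha<1/2$.
\end{proof}

\subsection{The basis property}

\begin{theorem}\label{th:crit}
If \eqref{eq:G} holds, then $\{e_{\lambda_n}\}$ is a Schauder basis of $L^2(-\pi,\pi)$ in the order $n=0,1,-1,2,-2,\ldots$. Its biorthogonal system $\{g_n\}$ is given by
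\begin{equation}\label{eq:gn}
\widehat g_n(z)=\frac{G(z)}{G'(\lambda_n)(z-\lambda_n)}.
\end{equation}
\end{theorem}
\begin{proof}
{\bf Step 1: biorthogonality.} The right-hand side of \eqref{eq:gn} is entire, and by \eqref{eq:upper} its modulus is at most $C_ne^{\pi|\Im z|}(1+|z|)^{\alpha-1}$. Since $\alpha<1/2$, the Paley--Wiener theorem provides $g_n\in L^2(-\pi,\pi)$ satisfying \eqref{eq:gn}. The number $\langle g_n,e_{\lambda_m}\rangle=\widehat g_n(\lambda_m)$ equals $1$ for $m=n$ and $0$ otherwise.

{\bf Step 2: completeness.} If $f$ is orthogonal to every $e_{\lambda_n}$, then $\widehat f/G$ is entire. It is bounded on $\Omega$ by \eqref{eq:quot}, and hence on $\CC$ by the maximum principle. So it is constant. By \eqref{eq:quot} it tends to zero along the imaginary axis, and therefore $f=0$.

{\bf Step 3: partial sums.} Take $f\in L^2(-\pi,\pi)$ and points $b<c$ in $\Z+1/2$. Let $x\in\R$ be different from $b$, $c$ and all $\lambda_n$. Apply the residue theorem to
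$$z\mapsto\frac{G(x)\widehat f(z)}{G(z)(x-z)}$$
in the rectangle $[b,c]+i[-Y,Y]$. The residue at $\lambda_n$ is $\widehat f(\lambda_n)\widehat g_n(x)$, and the residue at $x$ is $-\widehat f(x)$. By \eqref{eq:quot}, the integrals over the horizontal sides tend to zero as $Y\to\infty$. Thus
$$\sum_{b<n<c}\langle f,e_{\lambda_n}\rangle\,\widehat g_n(x)=\mathbf 1_{(b,c)}(x)\widehat f(x)+V_cf(x)-V_bf(x).$$
By Lemma~\ref{lem:line} and Plancherel's theorem, the operators $f\mapsto\sum_{b<n<c}\langle f,e_{\lambda_n}\rangle g_n$ are bounded uniformly in $b$ and $c$. So are their adjoints
$$P_{b,c}f=\sum_{b<n<c}\langle f,g_n\rangle e_{\lambda_n}.$$
As $b\to-\infty$ and $c\to+\infty$, we have $P_{b,c}f\to f$ for every finite linear combination $f$ of the $e_{\lambda_n}$ by Step~1. By Step~2 and the uniform bound, this extends to every $f\in L^2(-\pi,\pi)$. Each initial segment of $0,1,-1,2,-2,\ldots$ is a set of consecutive integers, so $\sum_n\langle f,g_n\rangle e_{\lambda_n}$ converges to $f$ in this order. Pairing an expansion of $f$ with $g_n$ shows that its coefficients are unique.
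\end{proof}

\section{Existence of the basis}\label{sect:example}

\subsection{The motivation}
Moving the zeros of $\sin\pi z$ from $n$ to $n+\delta_n$ formally multiplies this function by
$$\prod_n\Bigl(1+\frac{\delta_n}{n-z}\Bigr)\approx\exp\sum_n\frac{\delta_n}{n-z}.$$
The sum is a discrete version of the Schwarz integral, which recovers a holomorphic function from its imaginary part on $\R$. To make the product comparable to $1/h$, we should therefore take $\delta_n\approx-\frac1\pi\arg h(n)$. We choose $h$ as a sum of terms lying in one sector of the right half-plane. This keeps $|\delta_n|$ below $1/2$. It also excludes cancellation, so the size of $h$ can be found by counting.

\subsection{The construction}
Fix an integer $q\geq4$. Let $A$ be the set of all nonnegative integers whose digits in base $q$ belong to $\{0,1\}$. Put
$$d=\log_q2,\qquad\alpha=\frac12-\frac d3,\qquad s=\alpha+d.$$
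Since $0<d\leq1/2$, we have $0<\alpha<1/2$, $s<1$ and $d+2\alpha>1$. For instance, $q=4$ gives $d=1/2$, $\alpha=1/3$ and $s=5/6$. Using the principal branch of the power, define
$$h(z)=\sum_{a\in A}\bigl(1-i(z-a)\bigr)^{-s}\quad\text{for }\Im z>-1.$$
By Lemma~\ref{lem:h} below, $h$ is holomorphic, has no zeros and satisfies $|\arg h|\leq\pi s/2$. Put $\delta(t)=-\frac1\pi\arg h(t)$ for $t\in\R$, and let $I_n=[n-1/2,n+1/2]$. The frequencies are
\begin{equation}\label{eq:lambda}
\lambda_n=n+\delta_n,\quad\text{where}\quad\delta_n=\int_{I_n}\delta(t)\,dt.
\end{equation}
Note that $|\delta_n|\leq s/2=1/4+d/3<1/2$.

\begin{theorem}\label{th:exist}
The numbers \eqref{eq:lambda} are the zeros, all simple, of an entire function $G$ satisfying \eqref{eq:G}. The system $\{e_{\lambda_n}\}$ is not a Riesz basis of $L^2(-\pi,\pi)$.
\end{theorem}

Theorem~\ref{th:main} follows from Theorems~\ref{th:crit} and~\ref{th:exist} once $q$ is so large that $d/3\leq\eps$.

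\section{Proof of Theorem~\ref{th:exist}}\label{sect:proof}

\subsection{The sum over the Cantor set}
Sums and integrals of fractional powers are a known way to obtain holomorphic functions governed by the distance to a set (compare~\cite{BO}). In our case the computation is elementary.

\begin{lemma}\label{lem:h}
In the half-plane $\Im z>-1$ the function $h$ is holomorphic, has no zeros and satisfies $|\arg h|\leq\pi s/2$. Moreover, $|h(z)|\asymp\rho(z)^{-\alpha}$ for $\Im z\geq0$.
\end{lemma}
\begin{proof}
Fix $z\in\CC$, let $a_0\in A$ be a point nearest to $z$, and put $r=\rho(z)=1+|z-a_0|$. For $a\in A$ we have $|z-a_0|\leq|z-a|$ and $|a-a_0|\leq2|z-a|$, so
$$1+|z-a|\leq r+|a-a_0|\leq3(1+|z-a|).$$
For each $j\geq0$ there are exactly $2^j=q^{jd}$ points $a\in A$ such that the highest digit in which $a$ and $a_0$ differ is the coefficient of $q^j$. They satisfy $\frac23q^j\leq|a-a_0|\leq\frac43q^j$. Since $r\geq1$ and $0<d<s$, summing two geometric series gives
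\begin{equation}\label{eq:count}
\sum_{a\in A}(1+|z-a|)^{-s}\asymp r^{-s}+r^{-s}\sum_{1\leq q^j\leq r}q^{jd}+\sum_{q^j>r}q^{j(d-s)}\asymp r^{d-s}=\rho(z)^{-\alpha}.
\end{equation}
In particular, $\sum_{a\in A}(1+a)^{-s}<\infty$, so the series for $h$ converges locally uniformly in $\Im z>-1$.

In this half-plane $\Re(1-i(z-a))>0$. Hence, all terms of the series lie in the sector $|\arg\zeta|\leq\pi s/2$, which is convex since $s<1$. The sum lies in the same sector, and
$$\cos\frac{\pi s}2\sum_{a\in A}|z-a+i|^{-s}\leq\Re h(z)\leq|h(z)|\leq\sum_{a\in A}|z-a+i|^{-s}.$$
Thus $h(z)\neq0$. For $\Im z\geq0$ we have $|z-a+i|\asymp1+|z-a|$, and \eqref{eq:count} completes the proof.
\end{proof}

\subsection{The generating function}
The imaginary part of $-\log h$ is a bounded harmonic function, so in the upper half-plane it is the Poisson integral of its boundary values $\pi\delta$. This gives the Schwarz formula
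\begin{equation}\label{eq:schwarz}
-\log h(w)=\kappa+\int_\R\Bigl(\frac1{t-w}-\frac t{1+t^2}\Bigr)\delta(t)\,dt\quad\text{for }\Im w>0
\end{equation}
with a real constant $\kappa$: indeed, both sides are holomorphic and have the same imaginary part. Define
$$G(z)=\sin\pi z\prod_{n\in\Z}\frac{\lambda_n-z}{n-z}\,e^{-\gamma_n},\quad\text{where}\quad\gamma_n=\int_{I_n}\frac{t\,\delta(t)}{1+t^2}\,dt.$$
As $|n|\to\infty$, we have $\gamma_n=\delta_n/n+O(n^{-2})$, so the $n$-th factor is $1+O(n^{-2})$ uniformly on each compact set. The poles cancel the zeros of the sine. Hence, $G$ is entire, has simple zeros at the points $\lambda_n$ and has no other zeros.

Since $G(\overline z)=\overline{G(z)}$, it is enough to prove \eqref{eq:G} for $z\in\Omega$ with $\Im z\geq0$. Put $w=z+i$. For $t\in I_n$ we have $|t-w|\geq1$, so $|n-z|\leq|t-w|+3/2\lesssim|t-w|$ and
$$\Bigl|\frac1{n-z}-\frac1{t-w}\Bigr|=\frac{|t-n-i|}{|n-z|\,|t-w|}\lesssim\frac1{|n-z|^2}.$$
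Also $|\delta_n/(n-z)|\leq s<1$. Therefore, uniformly in $n$ and $z$,
$$\ln\Bigl|\frac{\lambda_n-z}{n-z}\Bigr|=\Re\frac{\delta_n}{n-z}+O\bigl(|n-z|^{-2}\bigr)=\Re\int_{I_n}\frac{\delta(t)\,dt}{t-w}+O\bigl(|n-z|^{-2}\bigr).$$
Subtract $\gamma_n$ and sum over $n$. The sum $\sum_n|n-z|^{-2}$ is bounded on $\Omega$, so \eqref{eq:schwarz} and Lemma~\ref{lem:h} give
$$\ln\Bigl|\frac{G(z)}{\sin\pi z}\Bigr|=-\ln|h(z+i)|+O(1)=\alpha\ln\rho(z)+O(1).$$
Since $|\sin\pi z|\asymp e^{\pi|\Im z|}$ on $\Omega$, this proves \eqref{eq:G}.

\subsection{The system is not a Riesz basis}
We use a test function of the kind familiar from the necessity of Muckenhoupt's condition (cf.~\cite[Lemma~1]{LS}). Let $k\in\N$ and $R=q^k$. The set $A_k=A\cap[0,R)$ has $2^k=R^d$ elements. With $g_n$ from Theorem~\ref{th:crit}, put
$$f_k=\sum_{n\in A_k}G'(\lambda_n)g_n,\quad\text{so that}\quad\widehat f_k(x)=G(x)\sum_{n\in A_k}\frac1{x-\lambda_n}.$$
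For $n\in A$, estimate \eqref{eq:upper} gives $|G|\lesssim1$ on the circle $|z-\lambda_n|=1$, and so $|G'(\lambda_n)|\lesssim1$ by Cauchy's inequality. By biorthogonality,
\begin{equation}\label{eq:small}
\sum_{n\in\Z}|\langle f_k,e_{\lambda_n}\rangle|^2=\sum_{n\in A_k}|G'(\lambda_n)|^2\lesssim R^d.
\end{equation}
Now let $x$ be one of the $R$ points of $\Z+1/2$ in $(-2R,-R)$. Then $\rho(x)>R$, so $|G(x)|\gtrsim R^\alpha$ by \eqref{eq:G}. Moreover, $0<\lambda_n-x<3R$ for every $n\in A_k$. Hence, $|\widehat f_k(x)|\gtrsim R^{\alpha+d-1}$. The corresponding $R$ exponentials $e_x$ are pairwise orthogonal, and Bessel's inequality yields
\begin{equation}\label{eq:large}
\|f_k\|_2^2\gtrsim R\cdot R^{2(\alpha+d-1)}=R^d\cdot R^{d/3}.
\end{equation}
As $k\to\infty$, estimates \eqref{eq:small} and \eqref{eq:large} are incompatible with \eqref{eq:frame}. Theorem~\ref{th:exist} is proved. \qed

\section{Acknowledgments and AI use statement}
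The existence theorem and the idea of using the distance to a Cantor set are due to A.~V.~Semenov. No result of~\cite{Semenov} is used in the proofs above. The present argument and text were produced by the AI model Claude.

\end{document}
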